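# Proof of the turnaround of the rotational constant of a linear molecule solvated by hard-sphere bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the turnaround of the rotational constant $B(N)$ of a doped Bose cluster from the three-dimensional many-body Schrödinger equation. The system is a heavy linear rotor, with recoil, that binds $N$ dilute hard-sphere bosons. The lowest $J=1$ level is determined by upper and lower bounds that coincide in the dilute limit. For deep potentials with a ring-shaped minimum, $B$ first falls at the rigid-body rate. For centrosymmetric potentials whose solvation shell then closes spherically, $B$ passes through a minimum no later than closure and rises strictly to a limit below the gas phase value. We also give criteria for a rise with polar and nonspherical potentials, and show that successive shells can produce any number of oscillations. The atoms are completely condensed on both sides of the minimum.

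---

A molecule in $^4$He rotates almost freely, with a larger moment of inertia than in the gas phase [1]. Small clusters show how this behavior develops. Paesani, Viel, Gianturco and Whaley [2] computed the rotational constant of $^4$He$_N$OCS for $N\le20$ by spectral evolution Monte Carlo. They found a nearly rigid decrease up to $N=6$, followed by a rise to the droplet value. They interpreted the minimum as the passage from a complex to a quantum solvated molecule, accompanied by the onset of permutation exchange. Further spectra and simulations placed the minimum at $N=8$–$9$, and showed that $B$ goes on to exceed the droplet value and to oscillate up to $N\approx70$ [3–6].

Explanations of this turnaround rest on simulation or on approximate models. The two-fluid picture [7] and the hydrodynamic model [8] assume that the helium density follows the molecule. Other treatments use a planar ring of atoms [9] or a rotor dressed by bath excitations [10]. Closest to the present work, Suchorowski *et al.* [11] solved a two-dimensional rotor problem numerically with a product wave function, and found a minimum followed by a plateau. To our knowledge, the turnaround has not been proved for the exact levels of a three-dimensional cluster Hamiltonian.

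In this letter we prove it for a class of potentials, with no assumption about nodes, adiabatic following or the form of the wave function. The result is asymptotic: the molecule is heavy, the atoms are dilute and repulsive, and the well is deep. It therefore does not give the numerical position of the minimum for real helium. It does give an inequality that locates the rise, and it separates the turnaround from the onset of Bose coherence.

We set $\hbar$ and the atomic mass equal to one. The molecule has mass $M/\epsilon$ and moment of inertia $I_0/\epsilon$, so $B_0=\epsilon/2I_0$. With the total center of mass removed and $\mathbf r_i$ measured from that of the molecule,

$$H=B_0\mathbf j^2-\frac{\epsilon}{2M}\Big(\sum_i\nabla_i\Big)^2+H_c,\qquad H_c=\sum_i\Big[-\tfrac12\nabla_i^2+\Lambda V(\mathbf r_i)\Big]+\sum_{i<j}w(r_{ij}).\tag{1}$$

Here $V$ is evaluated in the molecular frame and is symmetric about the molecular axis $z$. The pair potential is $w(r)=a^{-2}w_1(r/a)$ with $a=\epsilon\Lambda/4\pi$. The function $w_1\ge0$ has finite range and unit scattering length, and is bounded outside a possible hard core. Hard spheres of diameter $a$ are the main example. If $E_J$ is the lowest bosonic level of total angular momentum $J$, we define

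$$B(N)=\tfrac12(E_1-E_0).$$

The potential $V$ is the sum of an atom–molecule potential $v$ and a distant wall. We take $v$ smooth, with bounded gradient, $\min v<0$, and $v\to0$ at infinity. Cluster size is measured by $\nu=\epsilon N$. For $\min v<\mu<0$ put

$$\rho_\mu=(\mu-v)_+,\qquad \nu=\int\rho_\mu,\qquad p=\mu-\min v .\tag{2}$$

Thus $p$ is the peak density, and $\nu$ increases from $0$ to the capacity $\nu_\infty=\int(-v)_+\le\infty$. The wall is smooth, radial and nonnegative, and equals $r^2$ far away. It vanishes on the support of $\rho_\mu$ for the sizes considered, and drops out of the final results.

For a density $\rho$ and a vector field $\mathbf A$, define

$$\Theta[\rho;\mathbf A]=\sup_{\phi\in C_c^\infty}\int\rho\,\big(2\mathbf A\cdot\nabla\phi-|\nabla\phi|^2\big).\tag{3}$$

This is the squared norm of the projection of $\mathbf A$ onto the closure $\mathcal G$ of such gradients in $L^2(\rho)$. For $\mathbf k=\hat{\mathbf x}\times\mathbf r$, the quantity $\Theta[\rho]\equiv\Theta[\rho;\mathbf k]$ is the irrotational inertia of Ref. [8]. Constant vectors $\mathbf c$ belong to $\mathcal G$. With $\nu=\int\rho$ and $d=\int\rho z$, it follows that $\Theta\ge d^2/\nu$ and

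$$I[\rho]\equiv\min_{\mathbf c}\big\{I_0+Mc^2+\Theta[\rho;\mathbf k+\mathbf c]\big\}=I_0+\Theta[\rho]-\frac{d^2}{M+\nu}.\tag{4}$$

The optimal $\mathbf c$ is parallel to $\hat{\mathbf y}$. Finally, let $\sqrt{\rho^{\rm GP}}$ be the positive minimizer of the Gross–Pitaevskii (GP) functional

$$\mathcal E(\psi)=\int\tfrac12|\nabla\psi|^2+\Lambda\big(V|\psi|^2+\tfrac12|\psi|^4\big),\qquad\int|\psi|^2=\nu .$$

**Theorem 1.** *At fixed $\Lambda$, let $\epsilon\to0$ with $\epsilon N\to\nu>0$. Then $B(N)/B_0\to I_0/I[\rho^{\rm GP}]$. The ground state $\Psi_0$ becomes completely condensed in the molecular frame. For every $\delta>0$, the fraction of the spectral weight of the projector $\cos\beta$ of Ref. [2] that lies in $[2B,2B(1+\delta)]$ tends to one. Moreover,*

$$\lim_{\Lambda\to\infty}\lim_{\epsilon\to0}\frac{B(N)}{B_0}=b(\nu)\equiv\frac{I_0}{I[\rho_\mu]},\tag{5}$$

*and both limits are uniform on compact subsets of $0<\nu<\nu_\infty$.*

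Our many-body input is the following result of Lieb and Seiringer (Ref. [12], Theorems 1 and 2). Let $\mathbf A$ be the velocity field of a rigid motion and let $s$ be small. Let $E_c(s)$ be the bosonic ground state energy of $H_c+is\sum_j\mathbf A(\mathbf r_j)\cdot\nabla_j$. Then

$$\epsilon E_c(s)\to e(s)\equiv\min_{\int|\psi|^2=\nu}\Big\{\mathcal E(\psi)-s\int\mathbf A\cdot{\rm Im}\,\bar\psi\nabla\psi\Big\}.\tag{6}$$

Write $E_c=E_c(0)$, and call a sequence of normalized bosonic states *low* if $\langle H_c\rangle=E_c+o(N)$. The normalized one-body density matrix of every low sequence converges in trace norm to the projector onto the GP minimizer. The constant part of $\mathbf A$ is covered by a gauge transformation. These results are stated at fixed $Na$. They extend to $\epsilon N\to\nu$ through a dilation by a factor tending to one, which changes the energies by $o(N)$.

The error in Eq. (6) is $o(N)$, while the splitting we need is of order $1/N$. We bridge this difference by using the exact $J=1$ state to imprint a phase of order $N$. Phase imprinting follows Leggett [13], and the superfluid response of a dilute gas without a rotor was established in Ref. [14].

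We first express the problem in the molecular frame. Put $D_{\mathbf A}=\sum_i\mathbf A(\mathbf r_i)\cdot\nabla_i$, $D_\alpha=D_{\hat{\boldsymbol\alpha}\times\mathbf r}$ and $\mathbf D=\sum_i\nabla_i$. A $J=0$ state is an axially invariant function with energy

$$q(\Psi)=q_c(\Psi)+\frac{\epsilon}{2M}\|\mathbf D\Psi\|^2+B_0\sum_{\alpha=x,y}\|D_\alpha\Psi\|^2,$$

where $q_c$ is the quadratic form of $H_c$. A $J=1$ multiplet is a real function $\boldsymbol\Psi$ that transforms as a vector under axial rotations. Its energy has the same form, with $D_\alpha$ replaced by $D_\alpha-\hat{\boldsymbol\alpha}\times$. Define

$$\Gamma(\mathbf u)=\tfrac12\sum_i|\nabla_i\mathbf u|^2+\frac{\epsilon}{2M}|\mathbf D\mathbf u|^2+B_0\sum_{\alpha=x,y}|D_\alpha\mathbf u-\hat{\boldsymbol\alpha}\times\mathbf u|^2 .$$

Integration by parts gives

$$q(\mathbf u\Psi_0)-E_0\|\mathbf u\Psi_0\|^2=\langle\Gamma(\mathbf u)\rangle_{\Psi_0}.\tag{7}$$

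The choice $\mathbf u=\hat{\mathbf z}$, which is the multiplet generated by $\cos\beta$, shows that $B\le B_0$.

Next we show that $E_0=E_c+o(N)$, so that $\Psi_0$ is low. Clearly $E_0\ge E_c$. Let $\Psi_c$ be the ground state of $H_c$, and average it over rigid motions $g$:

$$\Psi^2=\int dg\,\zeta(g)^2\,\Psi_c(g^{-1}\cdot)^2,\qquad\int dg\,\zeta^2=1.$$

Here $\zeta$ is smooth, supported within $\delta$ of the identity, and invariant under conjugation by axial rotations. By the Cauchy–Schwarz inequality, averaging does not raise the atomic kinetic energy. It leaves the pair energy unchanged. It changes the energy in $V$ by at most $C\delta N$, since $\langle\sum r_i^2\rangle=O(N)$. Derivatives along rigid motions can be transferred to $\zeta$, so $\|\mathbf D\Psi\|$ and $\|D_\alpha\Psi\|$ are bounded independently of $N$. Hence $E_0\le E_c+C\delta N+C_\delta\epsilon$ for every small $\delta$.

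We also need the response of the GP energy. Writing $\rho=\rho^{\rm GP}$, we claim that

$$\limsup_{s\to0}\,2\,[e(0)-e(s)]/s^2\le\Theta[\rho;\mathbf A].\tag{8}$$

Write a minimizer in Eq. (6) as $\psi_s=\sqrt\rho\,\eta$, following Ref. [15]. The GP equation reads $h\sqrt\rho=0$, with $h=-\frac12\nabla^2+\Lambda(V+\rho-\mu_\Lambda)$. It gives $\mathcal E(\psi_s)-e(0)\ge\langle\psi_s,h\psi_s\rangle=\frac12\int\rho|\nabla\eta|^2$. Therefore

$$0\le e(0)-e(s)\le s\int\rho\,\mathbf A\cdot{\rm Im}\,\bar\eta\nabla\eta-\tfrac12\int\rho|\nabla\eta|^2 .$$

Since $1+r^2\le C(h+1)$, this implies $\int\rho|\nabla\eta|^2=O(s^2)$. Zero is a simple isolated eigenvalue of $h$, so after a choice of phase $\|\mathbf A(\psi_s-\sqrt\rho)\|\to0$. Replacing $\bar\eta$ by $1$ therefore changes the right side by $o(s^2)$. Equation (8) follows on setting $\phi={\rm Im}\,\eta/s$. Its gradient lies in $\mathcal G$, as one sees by truncating $\phi$, cutting it off at large $r$ and smoothing.

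Now let $\chi$ be a real low sequence. Let $f$ be real and permutation symmetric, with $T=\epsilon^{-1}\langle\sum_i|\nabla_if|^2\rangle_\chi$ bounded. The trial state $\chi e^{isf/\epsilon}$ gives

$$\epsilon E_c(s)\le\epsilon q_c(\chi)+\tfrac12s^2T-s^2\langle D_{\mathbf A}f\rangle_\chi .$$

Taking $\epsilon\to0$ and then $s\to0$, we obtain

$$\limsup_{\epsilon\to0}\big[2\langle D_{\mathbf A}f\rangle_\chi-T\big]\le\Theta[\rho;\mathbf A].\tag{9}$$

For the lower bound on $B$, write the exact normalized $J=1$ state as $\boldsymbol\Psi=\chi\mathbf u$ with $\chi=|\boldsymbol\Psi|$. Since $|\mathbf u|=1$, we have $E_1=q(\chi)+\langle\Gamma(\mathbf u)\rangle_\chi$. Hence $\chi$ is low, and

$$\langle\Gamma(\mathbf u)\rangle_\chi\le2B\le\epsilon/I_0.\tag{10}$$

The vector $\mathbf u$ lies asymptotically along the molecular axis. To prove this, write $\Psi_x+i\Psi_y=\Phi e^{i\vartheta}$ with $\Phi\ge0$, and put $\gamma=\|\Phi\|^2$. Because $q_c(\Psi_z)\ge(1-\gamma)E_c$, we have $q_c(\Phi)\le\gamma E_c+o(N)$. Equation (10) gives $\frac12\int\Phi^2\sum_i|\nabla_i\vartheta|^2\le\epsilon/I_0$. The state $\Phi e^{il\vartheta}$ has axial angular momentum $l$. Use it as a trial state in Eq. (6), with $\mathbf A=\hat{\mathbf z}\times\mathbf r$ and $l=\lfloor\tau s/\epsilon\rfloor$, where $s,\tau>0$. Every limit point of $\gamma$ then satisfies

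$$\gamma\,[e(s)-e(0)]\le s^2\big(\tau^2/I_0-\tau\gamma\big).$$

Axial symmetry gives $\Theta[\rho;\mathbf A]=0$. By Eq. (8), $\gamma\le\tau/I_0$ for every $\tau>0$. Thus $\langle u_x^2+u_y^2\rangle_\chi\to0$.

The map $\mathbf u\mapsto(u_xu_z,u_yu_z)$ does not increase lengths on the unit sphere. Indeed, in polar coordinates its line element is $\cos^22\theta\,d\theta^2+\cos^2\theta\sin^2\theta\,d\varphi^2$. Apply its differential to each tangent vector in $\Gamma(\mathbf u)$. Keep only the second component in the term $\alpha=x$, and only the first in the term $\alpha=y$. The two components then contribute equally, by axial symmetry. With $f=u_yu_z$,

$$\frac{2B}{\epsilon}\ge T+\frac{\langle|\mathbf Df|^2\rangle_\chi}{M}+\frac{\langle(u_z^2-u_y^2+D_xf)^2\rangle_\chi}{I_0}\ge T+\frac{\Pi^2}{M}+\frac{(1-L)^2}{I_0}-o(1).\tag{11}$$

Here $\boldsymbol\Pi=\langle\mathbf Df\rangle_\chi$ and $L=-\langle D_xf\rangle_\chi$. These quantities and $T$ are bounded, because $B\le B_0$.

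Let $I=I[\rho]$, and let $\mathbf c$ be optimal in Eq. (4). Equation (9), applied to $-If$ and $\mathbf k+\mathbf c$, gives

$$I^2T\ge2I(L-\mathbf c\cdot\boldsymbol\Pi)-\Theta[\rho;\mathbf k+\mathbf c]-o(1).$$

Completing squares gives

$$I^2\Pi^2/M\ge2I\,\mathbf c\cdot\boldsymbol\Pi-Mc^2,\qquad I^2(1-L)^2/I_0\ge2I(1-L)-I_0 .$$

The three right sides sum to $I-o(1)$. Hence $\liminf2B/\epsilon\ge1/I$.

For the upper bound we need a law of large numbers. Let $X=\epsilon\sum_ig(\mathbf r_i)$ with $g\in C_c^\infty$. Its mean tends to $\int\rho g$ in every low sequence. For a large constant $C$, the normalized state $(X+C)^{1/2}\Psi_0$ is low, since the scalar version of Eq. (7) gives it an energy $E_0+O(\epsilon)$. Comparing the mean of $X$ in this state and in $\Psi_0$ gives $\langle X^2\rangle_{\Psi_0}\to(\int\rho g)^2$. So $X$ converges in mean square.

In cylindrical coordinates $(R,\varphi,z)$, take $\phi=F(R,z)\sin\varphi$ in $C_c^\infty$ and $\tilde\phi=F\cos\varphi$. Insert

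$$\mathbf u=\Big(-\epsilon\sum_i\tilde\phi(\mathbf r_i),\,-\epsilon\sum_i\phi(\mathbf r_i),\,1\Big)$$

into Eq. (7). The integrals $\int\rho\phi$ and $\int\rho\,\mathbf k\cdot\nabla\tilde\phi$, and their rotated counterparts, vanish by reflection symmetry. Consequently

$$\limsup\frac{2B}{\epsilon}\le\int\rho|\nabla\phi|^2+\frac1M\Big|\int\rho\nabla\phi\Big|^2+\frac1{I_0}\Big(1-\int\rho\,\mathbf k\cdot\nabla\phi\Big)^2.\tag{12}$$

Let $\mathbf G$ be the projection of $\mathbf k+\mathbf c$ onto $\mathcal G$. It has the same symmetry as $\nabla\phi$ under axial rotations and reflections, so we may let $\nabla\phi\to\mathbf G/I$. Optimality of $\mathbf c$ gives $\int\rho\mathbf G=-M\mathbf c$, and hence $\int\rho\,\mathbf k\cdot\mathbf G=I-I_0$. The right side of Eq. (12) tends to $1/I$, matching the lower bound.

These trial states have no spectral weight below $2B$, and their mean excitation energy divided by $2B$ comes arbitrarily close to one. They also approach $\hat{\mathbf z}\Psi_0$ in norm. Markov's inequality now gives the statement about the spectral weight.

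It remains to take $\Lambda\to\infty$, where we allow the size to vary with limit $\nu$. Smooth trial functions show that $e(0)/\Lambda$ tends to the minimum of $\int(V\rho+\rho^2/2)$, which is attained at $\rho_\mu$. It follows that

$$\tfrac12\int(\rho^{\rm GP}-\rho_\mu)^2+\int(V-\mu)_+\,\rho^{\rm GP}\to0 .$$

Thus $\rho^{\rm GP}\to\rho_\mu$ in $L^1((1+r^2)d^3r)$. Also $\mu_\Lambda\to\mu$, because $\mu_\Lambda\nu=e(0)/\Lambda+\frac12\int(\rho^{\rm GP})^2$.

We must exclude thin walls of low density inside $\Omega=\{v<\mu\}$, since these could block the flow. On a closed ball in $\Omega$, let $e_1$ be the first Dirichlet eigenfunction, with maximum one and eigenvalue $\kappa$. Put $\psi=\sqrt{\rho^{\rm GP}}$. At the interior point where $\psi/e_1$ is smallest, $\nabla^2\psi\ge-\kappa\psi$. There the GP equation gives $\psi^2\ge\mu_\Lambda-v-\kappa/2\Lambda\ge c_0>0$ for large $\Lambda$. Hence $\psi\ge\sqrt{c_0}\,e_1$ throughout the ball.

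Consider therefore any sequence $\rho_n\to\rho_\mu$ in the weighted norm above that is eventually bounded away from zero on each compact subset of $\Omega$. Fixing $\phi$ in Eq. (3) shows that $\liminf\Theta[\rho_n]\ge\Theta[\rho_\mu]$. Conversely, for near maximizers $\phi_n$ the fields $\sqrt{\rho_n}\nabla\phi_n$ are bounded in $L^2$. By the local lower bound, any weak limit equals $\sqrt{\rho_\mu}\nabla\phi$ in $\Omega$, for some $\phi\in H^1_{\rm loc}(\Omega)$. Since $\sqrt{\rho_n}\,\mathbf k$ converges strongly,

$$\limsup\Theta[\rho_n]\le\int_\Omega\rho_\mu\big(2\mathbf k\cdot\nabla\phi-|\nabla\phi|^2\big).$$

To see that $\nabla\phi\in\mathcal G$, truncate $\phi$, multiply it by $\zeta_\delta(\rho_\mu)$, and smooth. Here $\zeta_\delta(t)$ rises from $0$ at $t=\delta^2$ to $1$ at $t=\delta$, linearly in $\ln t$. With $K(t)=\int_0^tt'\zeta_\delta'(t')^2dt'\le1/|\ln\delta|$, the cutoff error is controlled by

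$$\int\rho_\mu|\nabla\zeta_\delta(\rho_\mu)|^2=\int K(\rho_\mu)\nabla^2v\to0 .$$

So $\Theta[\rho_n]\to\Theta[\rho_\mu]$. This proves Eq. (5), and it also shows that $b$ is continuous. Both limits were taken along arbitrary convergent sequences of sizes, so they are locally uniform. ∎

We can now state the main result, the dependence of $b$ on cluster size. For comparison with rigid coupling, write $I=I_{\rm rig}-S$, where

$$I_{\rm rig}=\min_{\mathbf c}\Big\{I_0+Mc^2+\int\rho_\mu|\mathbf k+\mathbf c|^2\Big\},\qquad S=\inf_\phi\int\rho_\mu|\mathbf k-\nabla\phi|^2 .$$

We say that $v$ has a *ring minimum* if its minimum is attained only on one circle around the axis, and is nondegenerate in the meridian plane. This is the geometry of the He–OCS well. We call the shell *closed* at $\mu$ if the region $\{v<\mu\}$ is spherically symmetric. The density within it may be strongly anisotropic.

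**Theorem 2.**

*(i) If $v$ has a ring minimum, then $b(0^+)=1$ and $b$ decreases strictly for small $\nu$. The motion is nearly rigid: $S/(I_{\rm rig}-I_0)=O(\sqrt\nu)$.*

*(ii) For any $v$, take $\min v<\mu_1<\mu_2<0$, and label the corresponding quantities by $1$ and $2$. Put $t=p_2-p_1$, $\sigma=(\rho_2-\rho_1)/t$ and $Z=\Theta[\sigma]$. Then*

$$\Theta_2\le\Theta_1+tZ-\frac t{p_2}\Big(\sqrt{\Theta_1}-\sqrt{p_1Z}\Big)_+^2 .\tag{13}$$

*In particular, $\Theta_2<\Theta_1$ whenever $\Theta_1>(\sqrt{p_1}+\sqrt{p_2})^2Z$. If the shell is closed for $\mu_1<\mu<\mu_2$, then*

$$p_2\Theta_2\le p_1\Theta_1.\tag{14}$$

*(iii) Suppose that $v$ has a ring minimum and that the shell is closed for all $\nu_c<\nu<\nu_\infty$. Then $b$ tends to a limit $0<b_\infty<1$ as $\nu\to\nu_\infty$. If $v(-\mathbf r)=v(\mathbf r)$, then $b$ increases strictly on $[\nu_c,\nu_\infty)$. Its global minimum then lies at some $\nu\le\nu_c$, strictly below $b_\infty$. For polar $v$, one has $b(\nu_2)>b(\nu_1)$ whenever $\nu_1\ge\nu_c$ and $p_2/p_1>1+\nu_1/M$.*

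*(iv) For every integer $m\ge1$ there is a potential for which $b$ has at least $m$ local minima.*

By Theorem 1, any finite set of these strict inequalities between sizes holds for the exact $B(N)$, once $\Lambda$ is large enough and then $\epsilon$ is small enough. An explicit potential satisfying (iii) is

$$v_*=-\tfrac12g_0(r)-\tfrac12g_1(r)\sin^2\theta .\tag{15}$$

Here $g_0$ and $g_1$ are smooth, take values in $[0,1]$ and vanish near the origin. The function $g_1$ has compact support and attains the value $1$ at a single nondegenerate maximum. The function $g_0$ equals $1$ on that support, has bounded derivative and decays at infinity. The shell is closed for $\mu>-\frac12$. A repulsive core may be added where $g_0=0$.

Part (i) describes the molecular complex. Let the ring lie at height $z_0$. By the Morse lemma there are meridian coordinates $\boldsymbol\xi$ near the ring in which $\rho_\mu=(p-\xi^2)_+$. Thus $\nu$ is of order $p^2$. Subtracting $\nabla[y(z-2z_0)]$ from $\mathbf k$ leaves the one-form $\omega=-2(z-z_0)\,dy$, which is $O(\sqrt p)$ on the cluster. Hence $S\le Cp\nu$. On the other hand, $I_{\rm rig}-I_0\ge\int\rho_\mu y^2\ge c_1\nu$ with $c_1>0$, and $I_{\rm rig}-I_0=O(\nu)$. This proves near rigidity and $b(0^+)=1$.

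For monotonicity, compare peak densities $p$ and $\lambda p$ with $1<\lambda\le2$. The map $\boldsymbol\xi\mapsto\sqrt\lambda\,\boldsymbol\xi$ carries the first cluster onto the second and multiplies the density by $\lambda$. It changes the metric and the volume element by factors $1+O(\lambda-1)$. It changes $\omega$ by $O((\lambda-1)\sqrt p)$, because $\omega$ vanishes at $\boldsymbol\xi=0$. Transporting trial functions with this map gives

$$S(\lambda p)\le[1+C(\lambda-1)]\Big[\sqrt{S(p)}+C(\lambda-1)\sqrt{p\nu}\Big]^2\le S(p)+C'(\lambda-1)p\nu .$$

The second density is pointwise at least $\lambda$ times the first, so $I_{\rm rig}$ grows by at least $c_1(\lambda-1)\nu$. For small $p$ this exceeds the growth of $S$, and $I$ increases strictly.

The turnaround comes from part (ii). For any $\phi$, let $U^2=\int\rho_1|\nabla\phi|^2$ and $W^2=\int\sigma|\nabla\phi|^2$. Wherever $\rho_1>0$ we have $\sigma=1$ and $\rho_1\le p_1$. Hence $U\le\sqrt{p_1}\,W$. By Eq. (3), the linear terms for $\rho_1$ and $\sigma$ are at most $2\sqrt{\Theta_1}\,U$ and $2\sqrt Z\,W$. Therefore

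$$\int\rho_2\big(2\mathbf k\cdot\nabla\phi-|\nabla\phi|^2\big)\le\Theta_1+tZ-Q,\qquad Q=\big(\sqrt{\Theta_1}-U\big)^2+t\big(W-\sqrt Z\big)^2 .$$

The Cauchy–Schwarz inequality gives

$$\sqrt{\Theta_1}-\sqrt{p_1Z}\le\big(\sqrt{\Theta_1}-U\big)+\sqrt{p_1}\big(W-\sqrt Z\big)\le\sqrt{p_2Q/t}\,,$$

which proves Eq. (13). For a closed shell, $t\sigma=\int_{\mu_1}^{\mu_2}1_{\{v<\mu\}}\,d\mu$ is isotropic. Then $\int\sigma\,\mathbf k\cdot\nabla\phi=0$ for all $\phi$, so $Z=0$ and Eq. (14) follows.

Exact sphericity is not needed for a rise. For any isotropic $0\le\sigma_0\le\sigma$,

$$Z\le\int(\sigma-\sigma_0)|\mathbf k|^2,\qquad\Theta_1\ge\frac{\big[\int\rho_1(y^2-z^2)\big]^2}{\int\rho_1(y^2+z^2)} .$$

The first bound uses $2\mathbf k\cdot\nabla\phi-|\nabla\phi|^2\le|\mathbf k|^2$. The second uses the quadrupole flow $\phi\propto yz$ [16]. These bounds turn the criterion in (ii) into a sufficient condition that involves only integrals of the potential.

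For part (iii), note that beyond $\nu_c$ only isotropic density is added. Both $d$ and the functional $\ell(\phi)=\int\rho_\mu\mathbf k\cdot\nabla\phi$ are then independent of $\mu$. The functional $\ell$ is not zero. Otherwise $\rho_\mu$ would be invariant under rotations about both $x$ and $z$, contradicting the ring minimum. Fixing $\phi$ with $\ell(\phi)\ne0$ gives

$$\Theta\ge\frac{\ell(\phi)^2}{|\min v|\int|\nabla\phi|^2}>0$$

uniformly in $\mu$. By Eq. (14), $\Theta$ decreases strictly to a positive limit.

The recoil term in Eq. (4) also converges. It tends to zero if $\nu_\infty=\infty$, and it is always at most $\Theta\nu/(M+\nu)$. In either case $0<b_\infty<1$. For centrosymmetric $v$ we have $d=0$, so $b$ increases strictly. Continuity and $b(0^+)=1$ then place the global minimum in $(0,\nu_c]$. For polar $v$, Eq. (14) and $d^2\le\nu_1\Theta_1$ give

$$I_1-I_2\ge\Theta_1\Big[\frac M{M+\nu_1}-\frac{p_1}{p_2}\Big],$$

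which is the remaining claim.

For part (iv), choose $v_*$ in Eq. (15) supported in $1<r<2$, and put

$$v=\sum_{j=0}^{m-1}4^{-j}\,v_*(\mathbf r/\lambda_j),\qquad\lambda_{j+1}>2\lambda_j .$$

The shells are disjoint, so their contributions to $\Theta$ add, and $d=0$. At $\mu=-4^{-j}$ only the shells before the $j$th are occupied. At $\mu=-4^{-j}/2$ the $j$th shell contributes a positive constant times $4^{-j}\lambda_j^5$. Choosing the $\lambda_j$ successively large makes $\Theta$ greater at the second value of $\mu$ than at the first. Between $-4^{-j}/2$ and $-4^{-j-1}$ all occupied shells are closed, so $\Theta$ falls by Eq. (14). Each interval $(-4^{-j},-4^{-j-1})$ therefore contains a local minimum of $b$. ∎

Equation (13) also clarifies the role of Bose symmetry. If the added atoms had a velocity potential of their own, the supremum in Eq. (3) would split into two. The result would be $\Theta_1+tZ\ge\Theta_1$, and $\Theta$ could not fall. The negative term arises because old and new atoms share a single phase. This agrees with the collective tunneling picture drawn from simulations [4,5].

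However, Theorem 1 shows that condensation is complete at every $\nu>0$, including the nearly rigid range. A minimum in $B(N)$ therefore need not mark the first appearance of Bose coherence. In the present class it results from the spreading of an already coherent solvent around the molecule. Rigid coupling fails completely thereafter: if $\nu_\infty=\infty$, then $I_{\rm rig}\ge\int\rho_\mu y^2\to\infty$, while the true inertia saturates.

In conclusion, the nearly rigid decrease, the minimum and the rise to saturation found numerically in Ref. [2] have been derived for the exact $J=1$ level of a class of three-dimensional hard-sphere clusters, in the limit of Eq. (5). The rise is governed by Eq. (13), and repeated shell closure produces oscillations like those seen in larger clusters [6]. Extending the proof to dense, self-bound helium at the experimental values of $N$ remains open.

---

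[1] S. Grebenev, J. P. Toennies, and A. F. Vilesov, Science **279**, 2083 (1998).

[2] F. Paesani, A. Viel, F. A. Gianturco, and K. B. Whaley, Phys. Rev. Lett. **90**, 073401 (2003).

[3] J. Tang, Y. Xu, A. R. W. McKellar, and W. Jäger, Science **297**, 2030 (2002).

[4] S. Moroni, A. Sarsa, S. Fantoni, K. E. Schmidt, and S. Baroni, Phys. Rev. Lett. **90**, 143401 (2003).

[5] S. Paolini, S. Fantoni, S. Moroni, and S. Baroni, J. Chem. Phys. **123**, 114306 (2005).

[6] A. R. W. McKellar, Y. Xu, and W. Jäger, Phys. Rev. Lett. **97**, 183401 (2006).

[7] Y. Kwon and K. B. Whaley, Phys. Rev. Lett. **83**, 4108 (1999).

[8] C. Callegari *et al.*, Phys. Rev. Lett. **83**, 5058 (1999); K. K. Lehmann and C. Callegari, J. Chem. Phys. **117**, 1595 (2002).

[9] K. K. Lehmann, J. Chem. Phys. **114**, 4643 (2001).

[10] R. Schmidt and M. Lemeshko, Phys. Rev. Lett. **114**, 203001 (2015).

[11] M. Suchorowski, A. Badamshina, M. Lemeshko, M. Tomza, and A. G. Volosniev, arXiv:2407.06046.

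[12] E. H. Lieb and R. Seiringer, Commun. Math. Phys. **264**, 505 (2006); arXiv:math-ph/0504042.

[13] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970).

[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. B **66**, 134529 (2002).

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] S. Stringari, Phys. Rev. Lett. **76**, 1405 (1996).
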